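\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Hartree equation at positive density]{A short proof of well-posedness for the Hartree equation at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
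We give a short proof of the theorems of Lewin and Sabin on the Hartree equation
$$i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma]$$
for initial data of finite (free) energy relative to a homogeneous gas. One argument covers both the Fermi sea and generalized Gibbs states. Local solutions come from an $L^2$ estimate on the square root of the density, and the conservation law from a time discretization which preserves the energy exactly. No Strichartz inequality is used, and the initial datum, the interaction and the entropy are never regularized. At positive temperature, the restriction $d\le3$ and the assumption on $\nabla w$ turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the mean-field approximation, a quantum gas in $\R^d$ with an even pair potential $w$ is described by a bounded operator $\gamma(t)\ge0$ on $L^2(\R^d)$ which solves the Hartree equation
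\begin{equation}\label{eq:Hartree}
\boxed{i\,\partial_t\gamma=\big[-\Delta+w*\rho_\gamma\,,\,\gamma\big].}
\end{equation}
The function $\rho_\gamma(x)=\gamma(x,x)$ is the density of the gas and $\tr\gamma$ is the number of particles. When this number is finite, well-posedness goes back to~\cite{BDF,Chadam}.

A homogeneous gas contains infinitely many particles. It corresponds to a Fourier multiplier $\gamma_f=f(-\Delta)$, whose density is the constant $\rho_f=(2\pi)^{-d}\int_{\R^d}f(|p|^2)\,dp$ and which is therefore stationary when $w\in L^1(\R^d)$. The main examples are the Fermi sea $f(r)=\1(r\le\mu)$ and, at temperature $T>0$, the Fermi, Bose and Boltzmann gases
\begin{equation}\label{eq:gases}
f(r)=\frac1{e^{(r-\mu)/T}+1},\qquad f(r)=\frac1{e^{(r-\mu)/T}-1},\qquad f(r)=e^{-(r-\mu)/T}.
\end{equation}

Lewin and Sabin~\cite{LS} proved that~\eqref{eq:Hartree} is globally well-posed for all data of finite (free) energy relative to $\gamma_f$, when $w\in L^1\cap L^\infty$ is defocusing. They treated $d\ge2$ at zero temperature and $d\le3$ at positive temperature, with $\nabla w\in L^1\cap L^\infty$ if $d=3$. Their proof uses four local existence theorems, two of which rest on the Strichartz inequality for orthonormal functions~\cite{FLLS2}. The conservation law is first shown for smooth trace-class perturbations. It is then extended by approximating the datum, the interaction and the entropy, which requires an estimate on the density at high momenta. Singular interactions, which we do not consider, were later treated by Chen, Hong and Pavlovi\'c~\cite{CHP} (Fermi sea, $d=2,3$) and by Hadama and Hong~\cite{HH} (positive temperature, $d=1,3$). In dimensions $d\ge2$ these works also combine Strichartz estimates with an approximation by regular solutions.

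Our aim is to give a short proof of the results of~\cite{LS}. It is based on two observations.

\smallskip
\noindent$\bullet$ \emph{The square root of the density is Lipschitz in the potential.} If $U(t)$ is the propagator of $-\Delta+V(t)$, then $\sqrt{\rho_{\gamma(t)}}$ is the pointwise norm of $U(t)\sqrt{\gamma_0}$, seen as an $\ell^2$-valued function. Duhamel's formula bounds its variation in $L^2(\R^d)$. This gives the whole local theory, in every dimension.

\smallskip
\noindent$\bullet$ \emph{The conservation law can be proved without differentiating the solution.} On each interval $[t_j,t_{j+1}]$ of a partition, replace the mean-field potential by the average of its values at $t_j$ and $t_{j+1}$. This problem is solved by the same contraction as~\eqref{eq:Hartree}. Since the interaction energy is quadratic, the total energy has exactly the same value at all the $t_j$.

\smallskip
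Several ingredients are borrowed. Square roots of density matrices were used for~\eqref{eq:Hartree} by de~Suzzoni~\cite{dS}, in the language of random fields (see also~\cite{CdS}). There a square root of $\gamma_0$ is assumed to be a Hilbert-Schmidt perturbation of one of $\gamma_f$. We compare instead with the free evolution of $\sqrt{\gamma_0}$ itself, in the spirit of the Cauchy theory of the Gross-Pitaevskii equation~\cite{Gerard,deLaire}. Averaging the potential over the two ends of a time step is a classical device in numerical analysis~\cite{DFP}. The fixed point on the potential and the use of lower semi-continuity with time reversal appear in~\cite{LS}. So do the layer cake formula and the one-dimensional duality argument of Section~\ref{sec:entropy}, which we prove again.

We quote no statement from~\cite{LS}. Besides textbook operator theory, we use two time-independent inputs which are also taken from the literature in~\cite{LS}: the Lieb-Thirring inequality of~\cite{FLLS}, and the construction of the relative entropy in~\cite{LSe} together with its Klein inequality. They are recalled in Section~\ref{sec:results}, where the theorem is stated. Sections~\ref{sec:local} and~\ref{sec:global} deduce the theorem from three properties of the relative energy, which are verified in Section~\ref{sec:inequalities}.

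\section{Main result for Fermi seas and Gibbs states}\label{sec:results}

We write $h=-\Delta$. A \emph{density matrix} is an operator $0\le\gamma\le1$ on $L^2(\R^d)$, and $\gS^2$ is the Hilbert-Schmidt class. For bounded operators $A,B\ge0$ we set $\tr(AB):=\|A^{1/2}B^{1/2}\|_{\gS^2}^2\in[0,\infty]$. By Fatou's lemma, this is lower semi-continuous along strongly convergent sequences of $A$ and $B$.

\subsection{Zero temperature}

For $\mu\in\R$, let $\sigma_\mu$ be the constant density of $\1(h\le\mu)$. The kinetic energy of a density matrix $\gamma$ relative to this projection is
\begin{equation}\label{eq:def_T}
\cT_\mu(\gamma):=\sup_{N\ge1}\cT_\mu^N(\gamma),\qquad
\cT^N_\mu(\gamma):=\tr\big((a_N)_+\gamma\big)+\tr\big((a_N)_-(1-\gamma)\big),
\end{equation}
where $a_N:=\min(h-\mu,N)$ and $x_\pm=\max(\pm x,0)$. This is the usual meaning of $\tr(h-\mu)(\gamma-\1(h\le\mu))$. The Lieb-Thirring inequality of Frank, Lewin, Lieb and Seiringer~\cite[Thm.~2.1]{FLLS} says that, if $d\ge2$, $\mu\ge0$ and $\cT_\mu(\gamma)<\infty$, then $\rho_\gamma\in L^1_{\rm loc}$ and
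\begin{equation}\label{eq:LT}
\cT_\mu(\gamma)\ge K_{\rm LT}\int_{\R^d}\Big(\rho_\gamma^{1+\frac2d}-\sigma_\mu^{1+\frac2d}-\frac{d+2}d\,\sigma_\mu^{\frac2d}(\rho_\gamma-\sigma_\mu)\Big),
\end{equation}
where $K_{\rm LT}>0$ depends only on $d$. The \emph{zero temperature case} is
$$d\ge2,\qquad\mu>0,\qquad\gamma_f=\1(h\le\mu),\qquad\cH:=\cT_\mu.$$

\subsection{Positive temperature}

In the \emph{positive temperature case}, $d\ge1$ is arbitrary. We are given a continuous function $S:[0,1]\to\R$ such that $-S'$ is operator monotone on $(0,1)$ and
\begin{equation}\label{eq:hyp_S}
S'(0^+)=+\infty,\qquad S'(1^-)\le0,\qquad\int_0^1S'(\lambda)_+^{d/2}\,d\lambda<\infty.
\end{equation}
Then $S'$ is analytic and strictly decreasing, and we take $f=(S')^{-1}$. The last condition in~\eqref{eq:hyp_S} means that $\rho_f=\int_0^1\sigma_{S'(\lambda)}\,d\lambda$ is finite.

The relative entropy of two finite matrices $0\le A\le1$ and $0<B<1$ is
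$$\cH(A,B):=\tr\big(S'(B)(A-B)-S(A)+S(B)\big)\ge0.$$
It is \emph{monotone}: it does not increase when $A$ and $B$ are compressed to a subspace~\cite[Thm.~1]{LSe}. If $P_k$ are finite-rank orthogonal projections increasing to $1$, the number
\begin{equation}\label{eq:def_H}
\cH(\gamma):=\sup_k\cH(P_k\gamma P_k,P_k\gamma_fP_k),
\end{equation}
with the matrices acting on the range of $P_k$, does not depend on the sequence $(P_k)$~\cite[Thm.~2]{LSe}. Klein's inequality~\cite[Thm.~3]{LSe} reads here
\begin{equation}\label{eq:Klein}
\big\|(\gamma-\gamma_f)(1+h)^{1/2}\big\|_{\gS^2}^2\le C\,\cH(\gamma).
\end{equation}

\subsection{Well-posedness in the energy space}

In both cases we denote by $\cK$ the set of density matrices with $\cH(\gamma)<\infty$, and by $n_\gamma:=\rho_\gamma-\rho_f$ the relative density. We will show that $n_\gamma\in L^1+L^2$ on $\cK$. For $w\in L^1\cap L^\infty$, the \emph{relative (free) energy}
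$$\cF(\gamma):=\cH(\gamma)+D(n_\gamma),\qquad D(n):=\frac12\int_{\R^d}(w*n)\,n,$$
is then well defined on $\cK$. If $d\le2$, we will also show that the best constant $\kappa$ in
\begin{equation}\label{eq:kappa}
\cH(\gamma)\ge\kappa\,\|n_\gamma\|_{L^2}^2
\end{equation}
is positive.

A \emph{solution} of~\eqref{eq:Hartree} on an interval $I\ni0$ is a weakly continuous family of density matrices such that $n_{\gamma(t)}\in L^1+L^2$ for a.e.~$t$, the \emph{potential} $V(t):=w*n_{\gamma(t)}$ is in $L^1_{\rm loc}(I,L^\infty)$, and
\begin{equation}\label{eq:Duhamel}
\gamma(t)=e^{-ith}\gamma_0e^{ith}-i\int_0^te^{-i(t-s)h}[V(s),\gamma(s)]e^{i(t-s)h}\,ds.
\end{equation}

\begin{theorem}[Well-posedness at zero and positive temperature]\label{thm:main}
Consider either of the two cases above. Let $w\in L^1(\R^d)\cap L^\infty(\R^d)$ be real and even, and let $\gamma_0\in\cK$.

\smallskip
\noindent$(i)$ There is a solution $\gamma(t)$ with initial datum $\gamma_0$ on an interval $(-T^-,T^+)$, $0<T^\pm\le\infty$, along which $\cH$ is locally bounded. It satisfies $\cF(\gamma(t))=\cF(\gamma_0)$ for every $t$, and
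\begin{equation}\label{eq:blowup}
T^\pm<\infty\ \Longrightarrow\ \lim_{t\to\pm T^\pm}\cH(\gamma(t))=+\infty.
\end{equation}

\noindent$(ii)$ Every solution with initial datum $\gamma_0$ whose potential is in $L^1_{t,\rm loc}(L^2\cap L^\infty)$ is a restriction of $\gamma$.

\smallskip
\noindent$(iii)$ Assume that $\widehat w\ge0$, or that $d\le2$ and $\|\widehat w_-\|_{L^\infty}<2(2\pi)^{-d/2}\kappa$. Then $\cF\ge c\,\cH$ on $\cK$ for some $c>0$, and $T^\pm=\infty$. Moreover, $\gamma$ is the only solution on $\R$ with initial datum $\gamma_0$ which takes its values in $\cK$.

\smallskip
\noindent$(iv)$ The map $t\mapsto Q(t):=\gamma(t)-\gamma_f$ is continuous in operator norm. At positive temperature it is continuous in $\gS^2$, and so is $Q(t)(1+h)^{1/2}$ if $\nabla w\in L^1\cap L^\infty$.
\end{theorem}

This contains the main results of~\cite{LS}, which are Theorems~1 and~2 there, and their precise versions, Theorems~4 and~9. The norm used for $Q(t)$ in~\cite[Thm.~4]{LS} lies between $\cH$ and $1+\cH+\cH^{1/2}$, so the blow-up criteria agree. The uniqueness in~\cite[Thm.~9]{LS} is that of~\cite[Thms.~5 and~6]{LS}, where the potential is required to be in $L^{8/d}_{t,\rm loc}(L^2\cap L^\infty)$, and it is covered by~$(ii)$. For $d\le2$, the condition imposed in~\cite{LS} is $\|\widehat w_-\|_{L^\infty}<(2\pi)^{-d/2}K$ with $K$ a constant for which~\eqref{eq:kappa} holds, and it implies ours.

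\begin{remark}[Fermi, Bose and Boltzmann gases]
The interval $[0,1]$ can be replaced by $[0,m]$ at positive temperature: apply the theorem to $\gamma/m$, $S(mx)/m$ and $mw$. The gases~\eqref{eq:gases} correspond to $S'(x)=\mu-T\log g(x)$ with $g(x)=x/(1-x)$, $x/(1+x)$ and $x$, respectively. Our assumptions hold with $m=1$ for fermions and with any $m\ge\|\gamma_f\|$ otherwise ($\mu<0$ for bosons). A dilation by $\sqrt T$ shows that $\kappa=T^{1-d/2}\kappa_d(m,\mu/T)$. This is the form of the thresholds in~\cite[Thm.~2]{LS}.
\end{remark}

\subsection*{Notation}

The Fourier transform is unitary. We use the spaces of real functions $\cV:=L^2\cap L^\infty$ and $\cR:=L^1+L^2$, with the maximum norm on intersections, and we let $\|w\|:=\|w\|_{L^1\cap L^\infty}$. By the H\"older and Young inequalities,
\begin{equation}\label{eq:Young}
\|Vn\|_{L^1}\le\|V\|_\cV\|n\|_\cR,\qquad\|w*n\|_\cV\le\|w\|\,\|n\|_\cR.
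\end{equation}
In particular $D$ is a bounded quadratic form on $\cR$.

If $\gamma=XX^*$ with $X$ bounded and $(e_j)$ is an orthonormal basis, the density of $\gamma$ is
\begin{equation}\label{eq:density}
\rho_\gamma(x)=\sum_j|(Xe_j)(x)|^2\in[0,\infty],\qquad\text{so that}\qquad\|VX\|_{\gS^2}=\|V\sqrt{\rho_\gamma}\|_{L^2}.
\end{equation}
It depends only on $\gamma$, because $\int_E\rho_\gamma=\tr(\1_E\gamma\1_E)$. Along a weakly continuous family $\gamma(t)$ these integrals are lower semi-continuous in $t$. Since $\cR$ is separable, Pettis' theorem shows that $t\mapsto n_{\gamma(t)}$ is strongly measurable whenever it takes its values in $\cR$.

\section{Local well-posedness with the square root of the density}\label{sec:local}

Parts $(i)$--$(iii)$ of the theorem rely only on the following properties of $\cH$. Their proof, which does not involve the nonlinear equation, is given in Section~\ref{sec:inequalities}.

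\begin{proposition}[Properties of $\cH$]\label{prop:H}
At zero and at positive temperature, the following holds.

\smallskip
\noindent$(a)$ We have $\|n_\gamma\|_\cR\le C(1+\cH(\gamma))$ on $\cK$, and $\kappa>0$ if $d\le2$.

\smallskip
\noindent$(b)$ $\cH$ is lower semi-continuous along strongly convergent sequences of density matrices.

\smallskip
\noindent$(c)$ Let $K=K^*$ be a finite-rank operator with range in $H^2(\R^d)$, let $\gamma\in\cK$ and $\gamma_t:=e^{-it(h+K)}\gamma e^{it(h+K)}$. Then, for all $t\in\R$,
$$\cH(\gamma_t)+\tr(K\gamma_t)\le\cH(\gamma)+\tr(K\gamma).$$
\end{proposition}

For a given real $V\in L^1_{\rm loc}(I,L^\infty)$, the Dyson series defines the strongly continuous unitary propagator $U^V(t)$ of $h+V(t)$, with $U^V(0)=1$. We fix $\gamma_0\in\cK$ and set
$$X^V(t):=U^V(t)\sqrt{\gamma_0},\qquad\gamma^V:=X^V(X^V)^*,\qquad r^V:=\sqrt{\rho_{\gamma^V}},\qquad n^V:=n_{\gamma^V}.$$
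By Gr\"onwall's lemma in operator norm, $\gamma^V$ is the only bounded solution of the linear equation~\eqref{eq:Duhamel}. The Hartree equation is therefore equivalent to
$$\boxed{V=\Phi(V),\qquad\Phi(V)(t):=w*n^V(t).}$$

\begin{lemma}[Dependence on the potential]\label{lem:Lipschitz}
For every $M\ge1$ there is a constant $L=L(M)$ with the following property. If $I\ni0$ is an interval and $\cH(\gamma_0)$, $\|V\|_{L^1(I,\cV)}$, $\|W\|_{L^1(I,\cV)}$ are at most $M$, then for every $t\in I$
\begin{gather*}
\|r^V(t)\|_{L^2+L^\infty}+\|n^V(t)\|_\cR\le L,\\
\|X^V(t)-X^W(t)\|_{\gS^2}+\|n^V(t)-n^W(t)\|_\cR\le L\,\|V-W\|_{L^1(I,\cV)}.
\end{gather*}
\end{lemma}

\begin{proof}
By $(c)$ with $K=0$ and by $(a)$, the relative density $n^0(t)$ of the free evolution is bounded in $\cR\subset L^1+L^\infty$, uniformly in $t$. Hence $\|r^0(t)\|_{L^2+L^\infty}\le L_0$ for some $L_0=L_0(M)$. Duhamel's formula gives
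$$X^V(t)-X^W(t)=-i\int_0^tU^V(t)U^V(s)^*\big(V(s)-W(s)\big)X^W(s)\,ds.$$
Using~\eqref{eq:density} and the triangle inequality in $\ell^2$, we deduce that
\begin{equation}\label{eq:key}
\begin{aligned}
\|r^V(t)-r^W(t)\|_{L^2}\le\|X^V(t)-X^W(t)\|_{\gS^2}
&\le\int_I\big\|\big(V(s)-W(s)\big)r^W(s)\big\|_{L^2}\,ds\\
&\le\|V-W\|_{L^1(I,\cV)}\,\sup_{s\in I}\|r^W(s)\|_{L^2+L^\infty},
\end{aligned}
\end{equation}
provided that the supremum is finite. The choice $W=0$ yields $\|r^V(t)\|_{L^2+L^\infty}\le L_1:=(1+M)L_0$. The same bound holds for $r^W$, so the supremum in~\eqref{eq:key} is always at most $L_1$. Finally,
$$n^V-n^W=(r^V+r^W)(r^V-r^W)\in(L^2+L^\infty)\cdot L^2\subset L^1+L^2,$$
with norm at most $2L_1^2\|V-W\|_{L^1(I,\cV)}$. Taking again $W=0$ bounds $n^V$.
\end{proof}

\begin{corollary}[Local solutions]\label{cor:local}
Let $M\ge1$, $\cH(\gamma_0)\le M$ and $\tau=\tau(M):=(1+2L\|w\|)^{-1}$. If $I\ni0$ has length at most $\tau$, then $\Phi$ has a unique fixed point in the closed unit ball of $L^1(I,\cV)$.
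\end{corollary}

\begin{proof}
For $V,W$ in this ball, Lemma~\ref{lem:Lipschitz} and~\eqref{eq:Young} give, for \emph{every} $t\in I$,
\begin{equation}\label{eq:contraction}
\|\Phi(V)(t)\|_\cV\le\frac1{2\tau},\qquad\|\Phi(V)(t)-\Phi(W)(t)\|_\cV\le\frac1{2\tau}\|V-W\|_{L^1(I,\cV)}.
\end{equation}
Integrating over $I$, we see that $\Phi$ is a contraction of the ball, of ratio $1/2$.
\end{proof}

\section{Conservation of energy \& global well-posedness}\label{sec:global}

\subsection{Time-independent potentials}

We first pass from the finite-rank operators of $(c)$ to multiplication operators.

\begin{lemma}[Linear conservation law]\label{lem:static}
Let $V\in\cV$, $\gamma_0\in\cK$ and $\gamma_t:=e^{-it(h+V)}\gamma_0e^{it(h+V)}$. Then $\gamma_t\in\cK$ for all $t\in\R$, and
\begin{equation}\label{eq:static}
\cH(\gamma_t)=\cH(\gamma_0)-\int_{\R^d}V\,(n_{\gamma_t}-n_{\gamma_0}).
\end{equation}
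\end{lemma}

\begin{proof}
Let $I$ be the segment between $0$ and $t$, let $X=X^V$, and let $\chi_R$ be the characteristic function of the ball $B_R$. By Lemma~\ref{lem:Lipschitz} and~\eqref{eq:density}, we have $n_{\gamma_t}\in\cR$, and both $VX(s)$ and $\chi_RX(s)$ are bounded in $\gS^2$ for $s\in I$.

Choose finite-rank orthogonal projections $P_{R,j}$ with range in $C_c^\infty(B_R)$, which tend strongly to $\chi_R$ as $j\to\infty$. The operators $K_{R,j}:=P_{R,j}VP_{R,j}$ have norm at most $\|V\|_{L^\infty}$, satisfy $K_{R,j}=\chi_RK_{R,j}\chi_R$ and tend strongly to $\chi_RV$. Since $\chi_RX(s)$ is Hilbert-Schmidt, we get as $j\to\infty$
$$K_{R,j}X(s)\to\chi_RVX(s)\ \text{ in }\gS^2,\qquad\tr(K_{R,j}\gamma_s)\to\int_{B_R}V\rho_{\gamma_s}.$$
We then let $R\to\infty$. By dominated convergence, there is a diagonal sequence $K_m$ such that
\begin{gather*}
\|(K_m-V)X(t)\|_{\gS^2}+\int_I\|(K_m-V)X(s)\|_{\gS^2}\,ds\to0,\\
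\tr\big(K_m(\gamma_t-\gamma_0)\big)\to\int_{\R^d}V\,(n_{\gamma_t}-n_{\gamma_0}).
\end{gather*}
By Duhamel's formula, $Z_m:=e^{-it(h+K_m)}\sqrt{\gamma_0}-X(t)$ tends to $0$ in $\gS^2$. Hence $\Gamma_m:=(X(t)+Z_m)(X(t)+Z_m)^*$ tends to $\gamma_t$ in norm, and
$$\big|\tr\big(K_m(\Gamma_m-\gamma_t)\big)\big|\le2\|K_mX(t)\|_{\gS^2}\|Z_m\|_{\gS^2}+\|V\|_{L^\infty}\|Z_m\|_{\gS^2}^2\to0.$$
By $(c)$ we have $\cH(\Gamma_m)\le\cH(\gamma_0)-\tr(K_m(\Gamma_m-\gamma_0))$. Passing to the limit with $(b)$, we obtain the inequality $\le$ in~\eqref{eq:static}. In particular $\gamma_t\in\cK$. The same argument applied to $\gamma_t$ and $-t$ gives the opposite inequality.
\end{proof}

\subsection{An energy-preserving discretization}

\begin{proposition}[Energy inequality]\label{prop:energy}
Let $M\ge1$, $\cH(\gamma_0)\le M$ and $|t|\le\tau(M)$. Let $V$ be the fixed point of Corollary~\ref{cor:local} on the segment $I$ between $0$ and $t$. Then $\gamma^V(t)\in\cK$ and $\cF(\gamma^V(t))\le\cF(\gamma_0)$.
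\end{proposition}

\begin{proof}
We write the proof for $t>0$, the other case being identical. For a partition $\pi=\{0=t_0<\dots<t_\ell=t\}$ and a function $G:I\to\cV$, let
$$(A_\pi G)(s):=\frac{G(t_j)+G(t_{j+1})}2\qquad\text{for }t_j<s<t_{j+1}.$$
Since the bounds~\eqref{eq:contraction} hold at every time, they also hold for $A_\pi\Phi$. This map is thus a contraction of ratio $1/2$ of the same ball. We call $V_\pi$ its fixed point, and set $\gamma_j:=\gamma^{V_\pi}(t_j)$ and $n_j:=n_{\gamma_j}$.

On $(t_j,t_{j+1})$ the potential $V_\pi$ equals $w*(n_j+n_{j+1})/2$. By Lemma~\ref{lem:static} and induction, all the $\gamma_j$ are in $\cK$ and, $w$ being even,
$$\cH(\gamma_{j+1})-\cH(\gamma_j)=-\frac12\int_{\R^d}\big(w*(n_{j+1}+n_j)\big)(n_{j+1}-n_j)=D(n_j)-D(n_{j+1}).$$
Summing over $j$ gives
\begin{equation}\label{eq:exact}
\cH\big(\gamma^{V_\pi}(t)\big)+D\big(n^{V_\pi}(t)\big)=\cF(\gamma_0).
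\end{equation}

Next we choose partitions for which $V_\pi\to V$. Let $G:=\Phi(V)$, which is defined at every time and equals $V$ almost everywhere. Writing $V_\pi-V=\big(A_\pi\Phi(V_\pi)-A_\pi\Phi(V)\big)+(A_\pi G-G)$, we find
$$\|V_\pi-V\|_{L^1(I,\cV)}\le2\|A_\pi G-G\|_{L^1(I,\cV)}.$$
Let $\varepsilon>0$. By Lusin's theorem, the restriction of $G$ to some compact set $E\subset I$ with $|I\setminus E|\le\varepsilon$ is continuous. Cut $I$ into segments $J$ so short that $G$ oscillates by at most $\varepsilon$ on each $E\cap J$. Let $\pi$ consist of $0$, $t$ and the smallest and largest points of the non-empty sets $E\cap J$. Then $\|A_\pi G-G\|_\cV$ is at most $\varepsilon$ on $E\setminus\pi$ and at most $1/\tau$ elsewhere. Hence $\|V_\pi-V\|_{L^1(I,\cV)}\le2\varepsilon(\tau+1/\tau)$.

As $\varepsilon\to0$, Lemma~\ref{lem:Lipschitz} shows that $\gamma^{V_\pi}(t)\to\gamma^V(t)$ in norm and $n^{V_\pi}(t)\to n^V(t)$ in $\cR$. The result follows from~\eqref{eq:exact} and $(b)$.
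\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Step 1. Uniqueness}
Consider two solutions on the same interval, with potentials in $L^1_{t,\rm loc}(\cV)$, one of which takes its values in $\cK$. The set of times at which they agree is closed. It is also open: on a short interval around such a time, both potentials lie in the unit ball of Corollary~\ref{cor:local}. So the two solutions coincide if they agree at one time. By $(a)$, this applies to solutions along which $\cH$ is locally bounded.

\subsubsection*{Step 2. Maximal solution}
Corollary~\ref{cor:local} provides a solution on $[-\tau,\tau]$. By Proposition~\ref{prop:energy} and Lemma~\ref{lem:Lipschitz}, $\cH(\gamma(t))\le\cF(\gamma_0)-D(n_{\gamma(t)})$ is bounded there. By Step~1, it extends to a largest interval $(-T^-,T^+)$ on which $\cH$ is locally bounded. On a compact subinterval, where $\cH\le M$, Proposition~\ref{prop:energy} gives $\cF(\gamma(t))\le\cF(\gamma(s))$ whenever $|t-s|\le\tau(M)$. This condition is symmetric in $s$ and $t$, so $\cF$ is constant. If $\cH(\gamma(t_m))\le M$ along a sequence $t_m\to T^+<\infty$, then the solution extends up to $t_m+\tau(M)>T^+$, which is absurd. The same holds at $-T^-$, and $(i)$ is proved.

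A solution as in $(ii)$ coincides with $\gamma$ where both are defined. If it were defined at $T^+$, the potential of $\gamma$ would be in $L^1([0,T^+],\cV)$. By Lemma~\ref{lem:Lipschitz}, $\cH(\gamma(t))=\cF(\gamma_0)-D(n_{\gamma(t)})$ would be bounded on $[0,T^+)$, contradicting~\eqref{eq:blowup}. Arguing likewise at $-T^-$, we get $(ii)$.

\subsubsection*{Step 3. Global solutions}
For $n\in L^2$ we have $2D(n)=(2\pi)^{d/2}\int\widehat w\,|\widehat n|^2$. If $\widehat w\ge0$, then $D\ge0$ on $\cR$ by density, and $\cF\ge\cH$. If $d\le2$, then~\eqref{eq:kappa} gives
$$\cF\ge\Big(1-\frac{(2\pi)^{d/2}\|\widehat w_-\|_{L^\infty}}{2\kappa}\Big)\cH.$$
Under the assumptions of $(iii)$ we thus have $\cF\ge c\,\cH$ with $c>0$, and $T^\pm=\infty$ by $(i)$.

Let now $\gamma'$ be a solution on $\R$ with values in $\cK$, and let $E$ be the closed set of times near which $\cH(\gamma'(t))$ is unbounded. By Step~1 we only need to show that $E$ is empty. On each component of $\R\setminus E$, and by continuity on its closure, $\gamma'$ agrees with one of the global solutions just constructed, so $\cF(\gamma'(t))$ is constant there. Suppose that $E\neq\emptyset$. Since $\gamma'$ is strongly continuous, $(b)$ and Baire's theorem provide an open interval $J$ meeting $E$ such that $\cH(\gamma'(t))$, hence also $\cF(\gamma'(t))$, is bounded on $J\cap E$. Any point of $J\setminus E$ lies in a component with an endpoint in $J\cap E$. Therefore $\cH\le\cF/c$ is bounded on all of $J$, a contradiction. This proves $(iii)$.

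\subsubsection*{Step 4. Continuity in time}
The three norms in $(iv)$ are invariant under the free evolution. By~\eqref{eq:Duhamel} started at an arbitrary time $s$, it suffices to check that, in each norm, $t\mapsto e^{-ith}Q(s)e^{ith}$ is continuous and $[V(t),\gamma(t)]$ is locally bounded.

At zero temperature, let $\Pi=\1(h\le2\mu)$. Then $\|Q(1-\Pi)\|_{\gS^2}^2\le\tr((1-\Pi)\gamma)\le\cT_\mu(\gamma)/\mu$. Thus $Q-\Pi Q\Pi\in\gS^2$ and, since $h\Pi$ is bounded, the free evolution of $Q$ is norm continuous. Moreover $\|[V,\gamma]\|\le2\|V\|_{L^\infty}$.

At positive temperature, the continuity of the free evolution follows from~\eqref{eq:Klein}. By concavity $xS'(x)\le S(x)-S(0)$, so $|p|^2f(|p|^2)$ is bounded and $(1+|p|)f(|p|^2)\in L^2$. By~\eqref{eq:Klein} again, $\gamma(t)$ and $\gamma(t)\partial_j$ are both of the form $g(-i\nabla)+R(t)$, with $g\in L^2$ and $R(t)$ locally bounded in $\gS^2$. The product of such an operator with a function of $\cV$ is Hilbert-Schmidt, because
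\begin{equation}\label{eq:HS}
\|V(x)g(-i\nabla)\|_{\gS^2}=(2\pi)^{-d/2}\|V\|_{L^2}\|g\|_{L^2}.
\end{equation}
So $[V,\gamma]$ is locally bounded in $\gS^2$. If $\nabla w\in L^1\cap L^\infty$, then $\partial_jV$ is locally bounded in $\cV$, and $[V,\gamma]\partial_j=[V,\gamma\partial_j]+\gamma\,(\partial_jV)$ is locally bounded in $\gS^2$ as well.\qed

\section{Inequalities on the relative kinetic energy and entropy}\label{sec:inequalities}

It remains to prove Proposition~\ref{prop:H}.

\subsection{Relative kinetic energy}

Property $(b)$ is clear from~\eqref{eq:def_T}.

\begin{proof}[Proof of $(c)$]
The operator $e^{ith}\gamma_te^{-ith}-\gamma=-i\int_0^te^{ish}[K,\gamma_s]e^{-ish}\,ds$ is trace-class, and $a_N$ commutes with $h$. Hence
$$\cT_\mu^N(\gamma_t)=\cT_\mu^N(\gamma)-i\int_0^t\tr\big([a_N,K]\gamma_s\big)\,ds.$$
Since $K$ has finite rank and range in $H^2$, we have $[a_N,K]\to[h,K]$ in trace norm and $\frac d{ds}\tr(K\gamma_s)=i\tr([h,K]\gamma_s)$. Letting $N\to\infty$ gives $(c)$, with equality.
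\end{proof}

\begin{proof}[Proof of $(a)$]
For $d\ge2$, let $\theta:=1-2/d\in[0,1)$ and
$$\Psi(\rho,\sigma):=\frac{(\rho-\sigma)^2}{(\rho+\sigma)^\theta}\quad\text{for }\rho,\sigma\ge0,\qquad\Psi(0,0):=0.$$
Taylor's formula in~\eqref{eq:LT} gives, with $c_d:=(d+2)K_{\rm LT}/d^2$,
\begin{equation}\label{eq:LT2}
\cT_\mu(\gamma)\ge c_d\int_{\R^d}\Psi(\rho_\gamma,\sigma_\mu).
\end{equation}
This also holds for $\mu<0$, since then $\cT_\mu\ge\cT_0$ and $\sigma_\mu=0$. At zero temperature we therefore have
\begin{equation}\label{eq:LT3}
\cH(\gamma)\ge c_d\int_{\R^d}\Psi(\rho_\gamma,\rho_f).
\end{equation}
The integrand is at least $(3\rho_f)^{-\theta}n_\gamma^2$ where $\rho_\gamma\le2\rho_f$. Elsewhere $n_\gamma>\rho_f$, and the integrand is at least $3^{-\theta}\rho_f^{1-\theta}n_\gamma$. So $\|n_\gamma\|_\cR\le C(\cH(\gamma)^{1/2}+\cH(\gamma))$. For $d=2$ we have $\theta=0$, and $\kappa\ge K_{\rm LT}$.
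\end{proof}

\subsection{Relative entropy}\label{sec:entropy}

Let $\gH_k$ be the range of the projection $P_k$ in~\eqref{eq:def_H}, and $B_k:=P_k\gamma_fP_k$. Since $0<f(|p|^2)<f(0)\le1$ for $p\ne0$, the spectrum of $B_k$ on $\gH_k$ lies in $(0,f(0))$. We set $h_k:=S'(B_k)\ge0$ on $\gH_k$, and we extend operators on $\gH_k$ by zero. Then $\cH(\gamma)=\sup_k\cH_k(P_k\gamma P_k)$, where
\begin{equation}\label{eq:Hk}
\cH_k(A):=\tr_{\gH_k}\big(h_k(A-B_k)-S(A)+S(B_k)\big).
\end{equation}
Each $\cH_k$ is a continuous function of the matrix $A$, which proves $(b)$.

The function $\varphi=(1+S')^{-1}$ extends continuously to $[0,f(0)]$, with $\varphi(0)=0$. Since $B_k\to\gamma_f$ strongly, $(1+h_k)^{-1}P_k=\varphi(B_k)$ tends strongly to $\varphi(\gamma_f)=(1+h)^{-1}$. Thus $h_k\to h$ in the strong resolvent sense, and this persists after adding a bounded self-adjoint operator $K$. By~\cite[Thm.~VIII.20]{RS},
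\begin{equation}\label{eq:src}
u(h_k+K)\to u(h+K)\quad\text{strongly, for every bounded continuous $u$.}
\end{equation}

\begin{proof}[Proof of $(c)$]
Choose the $P_k$ so that $\gH_1$ contains the range of $K$. The operator $A_k:=e^{-it(h_k+K)}P_k\gamma P_ke^{it(h_k+K)}$ acts on $\gH_k$, and it tends strongly to $\gamma_t$ by~\eqref{eq:src}. Neither $\tr_{\gH_k}S(A_k)$ nor $\tr((h_k+K)A_k)$ depends on $t$. For $j\le k$, monotonicity and~\eqref{eq:Hk} give
\begin{align*}
\cH_j(P_jA_kP_j)+\tr(KA_k)&\le\cH_k(A_k)+\tr(KA_k)\\
&=\cH_k(P_k\gamma P_k)+\tr(K\gamma)\le\cH(\gamma)+\tr(K\gamma).
\end{align*}
We let first $k\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{proof}[Proof of $(a)$ for $d=1$]
Let $Q=\gamma-\gamma_f$ and let $V$ be bounded with compact support. By~\eqref{eq:Klein} and~\eqref{eq:HS}, $QV=Q(1+h)^{1/2}\cdot(1+h)^{-1/2}V$ is a product of two Hilbert-Schmidt operators. Hence $\gamma$ is locally trace-class and
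$$\Big|\int_\R Vn_\gamma\Big|=|\tr(QV)|\le C\,\cH(\gamma)^{1/2}\|V\|_{L^2}.$$
By duality $\kappa>0$, which also gives the bound in $\cR$.
\end{proof}

\begin{proof}[Proof of $(a)$ for $d\ge2$]
It suffices to prove~\eqref{eq:LT3} for $\gamma\in\cK$. We abbreviate $\mu_\lambda:=S'(\lambda)$, $E_\lambda:=\1(\gamma>\lambda)$ and $E_{\lambda,k}:=\1(P_k\gamma P_k>\lambda)$. We insert in~\eqref{eq:Hk} the formulas
$$x=\int_0^1\1(x>\lambda)\,d\lambda,\qquad S(x)=S(0)+\int_0^1\mu_\lambda\,\1(x>\lambda)\,d\lambda.$$
Since $\1(B_k>\lambda)=\1(h_k<\mu_\lambda)$ on $\gH_k$, we obtain
\begin{align*}
\cH_k(P_k\gamma P_k)&=\int_0^1\tr_{\gH_k}\Big((h_k-\mu_\lambda)\big(E_{\lambda,k}-\1(h_k<\mu_\lambda)\big)\Big)\,d\lambda\\
&=\int_0^1\Big\{\tr\big((h_k-\mu_\lambda)_+E_{\lambda,k}\big)+\tr\big((h_k-\mu_\lambda)_-(P_k-E_{\lambda,k})\big)\Big\}\,d\lambda.
\end{align*}
Unless $\lambda$ is one of the countably many eigenvalues of $\gamma$, we have $E_{\lambda,k}\to E_\lambda$ strongly~\cite[Thm.~VIII.24]{RS}. Truncating $(h_k-\mu_\lambda)_+$ at height $N$ and using~\eqref{eq:src}, we see that the lower limit of the last integrand is at least $\cT^N_{\mu_\lambda}(E_\lambda)$, for every $N$. Fatou's lemma and~\eqref{eq:LT2} then give
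$$\cH(\gamma)\ge\int_0^1\cT_{\mu_\lambda}(E_\lambda)\,d\lambda\ge c_d\int_{\R^d}\int_0^1\Psi\big(\rho_{E_\lambda}(x),\sigma_{\mu_\lambda}\big)\,d\lambda\,dx.$$
By Tonelli's theorem, $\int_0^1\rho_{E_\lambda}\,d\lambda=\rho_\gamma$ and $\int_0^1\sigma_{\mu_\lambda}\,d\lambda=\rho_f$. The first integral is finite almost everywhere, because $\rho\le1+2\sigma+3\Psi(\rho,\sigma)$. Finally $\Psi$ is convex, since the Hessian of $u^2v^{-\theta}$ on $\{v>0\}$ has a non-negative diagonal and determinant $2\theta(1-\theta)u^2v^{-2\theta-2}\ge0$. Jensen's inequality in $\lambda$ yields~\eqref{eq:LT3}.
\end{proof}

This completes the proof of Proposition~\ref{prop:H}, hence that of Theorem~\ref{thm:main}.

\end{document}
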